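\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\br}{\overline}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\loc}{loc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}
\title[Non-removability of the gasket: a short proof]{A short proof of the non-removability of the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ntalampekos that the Sierpi\'nski gasket is non-removable for quasiconformal maps. The exceptional homeomorphism is built directly in the plane, and it sends each complementary triangle conformally onto a thin three-pointed star. The construction uses only the Riemann mapping theorem for polygons, one length-area estimate, and convexity. It also applies to every image of the gasket under a homeomorphism of the plane.
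\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
In this paper we construct, by classical means, a homeomorphism of the plane that is conformal off the Sierpi\'nski gasket and is not quasiconformal.

\begin{definition}
A compact set $E\subset\C$ is \textit{(quasi)conformally removable} if each homeomorphism of $\C$ that is (quasi)conformal on $\C\setminus E$ is (quasi)conformal on $\C$.
\end{definition}

Sets of $\sigma$-finite length are removable \cite{Be}, as are boundaries of John and H\"older domains \cite{JS}. Non-removable sets include all sets of positive area, Bishop's flexible curves \cite{Bi}, and all Sierpi\'nski carpets \cite{Nt:carpet}, \cite{NW}. See \cite{Yo} for a survey.

The \textit{Sierpi\'nski gasket} $K$ is what remains of a closed equilateral triangle $T$ of sidelength $1$ when one deletes the open triangle spanned by the midpoints of its edges, and repeats this operation indefinitely in the triangles that are left. Bishop \cite[Question 13]{Bi2} asked whether $K$ is removable, and Ntalampekos proved that it is not.

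\begin{theorem}[\cite{Nt}]\label{thm:main}
The Sierpi\'nski gasket is not quasiconformally removable.
\end{theorem}

We know of two earlier proofs. The original one \cite{Nt} collapses the complementary triangles to tripods, with a delicate case analysis for continuity. It restores injectivity by attaching rectangles to the tripods, which produces a non-planar metric surface. This surface is then mapped back to the plane using uniform estimates for Ahlfors regularity and linear local connectivity, a version of the Bonk--Kleiner theorem \cite{BK}, and a Gromov--Hausdorff limit.

The second proof, also due to Ntalampekos \cite[Theorem 1.9]{Nt:new}, is very recent and covers the residual sets of a large class of packings. By \cite{Nt:CNED} these sets are not countably negligible for extremal distances, and in \cite{Nt:new} this property is shown to be equivalent to conformal removability. The equivalence combines a new variational formula for modulus with a theorem announced by OpenAI \cite[Theorem 5.1]{OA1}, which in turn relies on the machinery of the announced solution of Koebe's conjecture \cite{OA2}.

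Our proof uses none of these results. It gives Theorem \ref{thm:main} in the following form.

\begin{theorem}\label{thm:precise}
There exists a homeomorphism $F\colon\C\to\C$ that is the identity outside $T$, is conformal on $\C\setminus K$, and maps $K$ onto a set of positive area. The map $F$ does not lie in $W^{1,1}_{\loc}(\C)$, so it is not quasiconformal.
\end{theorem}

The shape of the complementary triangles plays no real role, and a few more lines yield the next statement.

\begin{theorem}\label{thm:homeo}
For every homeomorphism $h\colon\C\to\C$ there exists a homeomorphism of $\C$ that is conformal on $\C\setminus h(K)$ and is not quasiconformal.
\end{theorem}

The non-removability of $h(K)$ was left open in \cite{Nt}. It was obtained in \cite{Nt:new} as a consequence of the announced results mentioned above.

\subsection{Sketch of the proof of Theorem \ref{thm:precise}}
We define $F$ on the complementary triangles one at a time, from larger to smaller. When we reach a triangle $W$, the images of its vertices are already known, and they lie on the boundary of a convex polygon. We choose a point $a$ in the triangle spanned by these three images, and map $W$ conformally onto a thin star with center $a$ and with tips at the three images. The star leaves three convex polygons, so the process can continue; see Figure \ref{fig:star}. The only issue is to make the diameters of the polygons tend to $0$.

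As the star gets thinner, the image of each point of $\partial W$ other than a vertex tends to $a$. Hence the next three stars each have a tip near $a$, and their centers can be placed near $a$ as well. Doing this for many generations, we cut the polygon like a pie, into thin slices and some tiny pieces near $a$. We then start again in each slice, with a new center halfway along it. Each round roughly halves the size of the polygons.

Several ingredients are borrowed. Defining $F$ inductively by conformal maps with prescribed values at the vertices is Bishop's proposal, with triangles as the images; see \cite[p.~15]{Bi2} and its discussion in \cite[Section 1.1]{Nt}. Our stars are thickenings of the tripods of \cite[Section 5.1]{Nt}, where the remaining pieces are also kept convex. Building blocks that are constant away from the vertices appear in \cite[Section 4.2]{Nt}, and conformal maps onto domains with long thin arms are familiar from Bishop's work on flexible curves \cite{Bi}, \cite{Bi:weld}. We add two things. The tripods are thickened inside the plane, which removes the need for a metric surface and its uniformization. Also, one center is kept for many generations, in place of the barycenters of \cite{Nt}, which reduces continuity to a single contraction estimate.

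\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the terminology and lists the classical facts that we use. In Section \ref{sec:block} we treat a single triangle. In Section \ref{sec:nonrem} we prove the contraction estimate and deduce Theorems \ref{thm:precise} and \ref{thm:homeo}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classical facts}
We write $m_2$ for area, $B(c,r)$ for the open disk with center $c$ and radius $r$, and $[p,q]$ for the segment from $p$ to $q$. Conformal means holomorphic and injective.

We use the \textit{Riemann--Carath\'eodory theorem} \cite[Chapters 1--2]{Po}: between any two Jordan regions of the sphere there is a conformal map, and it extends to a homeomorphism of the closures. One may prescribe either the image of one interior point, or the images of three boundary points, provided that their cyclic order is respected. We also use \textit{Weyl's lemma} \cite{AIM}: a continuous function in $W^{1,1}_{\loc}(\C)$ that satisfies the Cauchy--Riemann equations a.e.\ is entire. Recall that quasiconformal maps lie in $W^{1,2}_{\loc}$ by definition.

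A compact convex set in the plane is the convex hull of its extreme points. If $A,A'$ are compact convex sets with interior points $o,o'$, then each homeomorphism $\phi\colon\partial A\to\partial A'$ has a \textit{radial extension} to a homeomorphism $A\to A'$, given by $o+s(z-o)\mapsto o'+s(\phi(z)-o')$ for $z\in\partial A$ and $0\leq s\leq1$.

\subsection{Terminology for the gasket}\label{sec:terminology}
We adopt the names $v$-triangle and $w$-triangle from \cite{Nt}, except that our $v$-triangles are closed. The only \textit{$v$-triangle} of level $0$ is $T$. Let $V$ be a $v$-triangle of level $n$ with vertices $z_1,z_2,z_3$, and let $x_k$ be the midpoint of the edge opposite $z_k$. The open triangle $W$ with vertices $x_1,x_2,x_3$ is the \textit{central $w$-triangle} of $V$. For $\{i,j,k\}=\{1,2,3\}$, the closed triangle $V_k$ with vertices $x_i,x_j,z_k$ is a $v$-triangle, called a \textit{child} of $V$. The triangles $W,V_1,V_2,V_3$ have level $n+1$.

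The $3^n$ $v$-triangles of level $n$ have sidelength $2^{-n}$ and disjoint interiors. They cover $K$, so $m_2(K)=0$. The set $T\setminus K$ is the disjoint union of the $w$-triangles. For $v$-triangles $U\subset V$ we note that
\begin{equation}\label{eq:edge}
\text{if $U$ meets $\partial V$, then an edge of $U$ is contained in $\partial V$.}
\end{equation}
Indeed, $U$ is the image of $V$ under a map $z\mapsto\lambda z+b$ with $\lambda>0$. So, given an edge of $V$, the points of $U$ closest to the line through it form an edge of $U$.

\begin{definition}\label{def:admissible}
An orientation-preserving homeomorphism $f\colon\C\to\C$ is \textit{admissible} on the $v$-triangle $V$ if $f(V)$ is convex and $f(z_1),f(z_2),f(z_3)$ are extreme points of $f(V)$. We denote by $\Delta(f,V)$ the convex hull of the images $f(x_1),f(x_2),f(x_3)$ of the three midpoints. An admissible map $f$ is \textit{$r$-admissible} on $V$ if
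\[
f(V)\subset B(c,r)\quad\text{for some }c\in\Delta(f,V).
\]
\end{definition}

\section{The building block}\label{sec:block}

We keep the notation of Section \ref{sec:terminology}.

\begin{lemma}\label{lem:block}
Let $f$ be admissible on $V$, let $B$ be an open disk that meets $\Delta(f,V)$, and let $E\subset\partial W\setminus\{x_1,x_2,x_3\}$ be finite. Then there exists a homeomorphism $g\colon\C\to\C$, equal to $f$ outside $\inter V$, such that
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} $g$ is conformal on $W$ and $m_2(g(W))\leq m_2(W)/2$,
\item\label{B2} $g$ is admissible on each child $V_k$ of $V$,
\item\label{B3} each extreme point of $g(V_k)$ is an extreme point of $f(V)$, or one of the points $f(x_1),f(x_2),f(x_3)$, or a point of $B$, and
\item\label{B4} $g(E)\subset B$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,line join=round]
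\draw (0,0)--(4,0)--(2,3.464)--cycle;
\draw[fill=black!15] (3,1.732)--(1,1.732)--(2,0)--cycle;
\node[right] at (3,1.8) {$x_1$};
\node[left] at (1,1.8) {$x_2$};
\node[below] at (2,0) {$x_3$};
\node at (2,1.15) {$W$};
\node at (1,0.55) {$V_1$};
\node at (3,0.55) {$V_2$};
\node at (2,2.3) {$V_3$};
\draw[->] (4.3,1.7)--node[above]{$g$}(5.5,1.7);
\begin{scope}[xshift=6.2cm]
\draw (0,0.3)--(2.2,-0.1)--(4.4,0.3)--(4.2,2.2)--(2.2,3.5)--(0.3,2.3)--cycle;
\draw[dashed,black!50] (4.2,2.2)--(0.3,2.3)--(2.2,-0.1)--cycle;
\draw[fill=black!15] (4.2,2.2)--(2.2125,1.6125)--(0.3,2.3)--(1.9625,1.325)--(2.2,-0.1)--(2.45,1.3125)--cycle;
\fill (2.2,1.4) circle (1pt);
\node[right] at (4.2,2.2) {$p_1$};
\node[left] at (0.3,2.3) {$p_2$};
\node[below] at (2.2,-0.1) {$p_3$};
\node at (1.75,1.15) {$q_1$};
\node at (2.7,1.15) {$q_2$};
\node at (2.22,1.87) {$q_3$};
\node at (0.7,0.8) {$P_1$};
\node at (3.75,0.8) {$P_2$};
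\node at (2.2,2.8) {$P_3$};
\end{scope}
\end{tikzpicture}
\caption{The triangle $W$ is mapped onto the shaded star $D_t$, whose center $a$ is marked by a dot. The dashed triangle is $\Delta(f,V)$.}\label{fig:star}
\end{figure}

\begin{proof}
Set $P=f(V)$, $p_i=f(x_i)$, and $\Delta=\Delta(f,V)$. Throughout the proof, $\{i,j,k\}=\{1,2,3\}$.

\textbf{Step 1: The star.} Each of the two open arcs of $\partial P$ between $p_i$ and $p_j$ contains the image of a vertex of $V$, which is an extreme point of $P$. Hence $[p_i,p_j]\not\subset\partial P$, and by convexity this segment lies in $\inter P$, apart from its endpoints. It follows that $\Delta$ is a non-degenerate triangle that meets $\partial P$ only at its vertices. Fix $a\in B\cap\inter\Delta$, and for $0<t<1$ define
\[
q_k=(1-t)a+t\,\frac{p_i+p_j}{2}\quad\text{and}\quad L_k=[p_i,q_k]\cup[q_k,p_j].
\]
Apart from its endpoints, $L_k$ lies in the open triangle with vertices $a,p_i,p_j$. Thus $L_1,L_2,L_3$ are crosscuts of $P$ that meet only at their endpoints. They divide $P$ into an open hexagon $D_t$, which is bounded by $L_1\cup L_2\cup L_3$ and has area
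\begin{equation}\label{eq:area}
m_2(D_t)=t\,m_2(\Delta),
\end{equation}
and three closed Jordan regions $P_k$, where $P_k$ is bounded by $L_k$ and the arc $f(V_k\cap\partial V)$.

Let $S_k$ be the closed sector of angle less than $\pi$ with apex $q_k$ whose sides pass through $p_i$ and $p_j$. Since $q_k\in\inter\Delta\subset\inter P$, we have $P\cap\partial S_k=L_k$ and $p_k\notin S_k$. Therefore $P_k=P\cap S_k$. In particular, $P_k$ is convex, and its extreme points are $q_k,p_i,p_j$, together with the extreme points of $P$ on the arc $f(V_k\cap\partial V)$. The latter include $f(z_k)$.

\textbf{Step 2: The map.} Since $f$ preserves orientation, the cyclic order of $p_1,p_2,p_3$ on $\partial P$, and hence on $\partial D_t$, agrees with that of $x_1,x_2,x_3$ on $\partial W$. So there is a homeomorphism $\phi_t\colon\br W\to\br D_t$, conformal on $W$, with $\phi_t(x_i)=p_i$ for $i=1,2,3$. It maps $[x_i,x_j]$ onto $L_k$. Let $g=\phi_t$ on $\br W$ and $g=f$ outside $\inter V$. Then $g$ maps $\partial V_k$ homeomorphically onto $\partial P_k$, and we extend it radially to $V_k$. The result is a homeomorphism of $\C$.

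By Step 1, $g$ satisfies \ref{B2}. For all small $t$ it satisfies \ref{B1}, by \eqref{eq:area}, and \ref{B3}, because $q_k\to a\in B$. Property \ref{B4} will also hold for all small $t$ once we show that
\begin{equation}\label{eq:concentration}
\lim_{t\to0}\phi_t(x)=a\quad\text{for each }x\in\partial W\setminus\{x_1,x_2,x_3\}.
\end{equation}

\textbf{Step 3: Proof of \eqref{eq:concentration}.} Suppose that $\phi_t(x)\to y\neq a$ along a sequence of values $t\to0$. After passing to a subsequence and relabeling, we may assume that $x\in[x_1,x_2]$ and $\phi_t(x)\in[p_1,q_3]$, so that $y\in[p_1,a]\setminus\{a\}$. The sets
\[
\phi_t([x_1,x])=[p_1,\phi_t(x)]\quad\text{and}\quad\phi_t([x_2,x_3])=L_1
\]
converge in the Hausdorff metric to the disjoint compact sets $[p_1,y]$ and $[p_2,a]\cup[a,p_3]$. Hence their distance is eventually at least some $d>0$.

The segments parallel to $[x_1,x_3]$ that join $[x_1,x]$ to $[x_2,x_3]$ fill a trapezoid in $\br W$. Its height $b$ is positive, since $x\neq x_1$. The image of each of these segments has length at least $d$. By Fubini's theorem and the Cauchy--Schwarz inequality,
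\[
bd\leq\int_W|\phi_t'|\,dm_2\leq m_2(W)^{1/2}\left(\int_W|\phi_t'|^2\,dm_2\right)^{1/2}=m_2(W)^{1/2}m_2(D_t)^{1/2}.
\]
For small $t$ this contradicts \eqref{eq:area}.
\end{proof}

\section{Quasiconformal non-removability}\label{sec:nonrem}

\subsection{Shrinking the images of the \texorpdfstring{$v$}{v}-triangles}
We now apply Lemma \ref{lem:block} through many levels, always with the same small disk $B$.

\begin{prop}\label{prop:shrink}
Let $f$ be $r$-admissible on a $v$-triangle $V$ of level $n$. Then for each sufficiently large $N>n$ there exists a homeomorphism $g\colon\C\to\C$, equal to $f$ outside $\inter V$, that satisfies \ref{B1} on each $w$-triangle $W\subset V$ of level at most $N$ and is $(3r/4)$-admissible on each $v$-triangle $U\subset V$ of level $N$.
\end{prop}

\begin{proof}
Choose $c\in\Delta(f,V)$ with $f(V)\subset B(c,r)$, and set $\varepsilon=r/10$ and $B=B(c,\varepsilon)$. By uniform continuity, for each sufficiently large $N>n$ we have
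\begin{equation}\label{eq:N}
\diam f(U)<\varepsilon\quad\text{for all $v$-triangles $U\subset V$ of level $N$.}
\end{equation}
Fix such an $N$. Let $X$ be the finite set of points of $\inter V$ that are midpoints of edges of $v$-triangles of level at most $N$.

Starting from $g=f$, we treat the $v$-triangles $U\subset V$ of levels $n,\dots,N-1$ one at a time, in order of increasing level. To treat $U$ means to modify the current map $g$ in $\inter U$ by Lemma \ref{lem:block}, using the disk $B$ and the set $E=X\cap\partial W\cap\inter U$, where $W$ is the central $w$-triangle of $U$. We claim that the following hold for $U=V$ at the start, and for every other $v$-triangle $U\subset V$ of level at most $N$ once its parent has been treated:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{I1} $g$ is admissible on $U$ and $\Delta(g,U)$ meets $B$,
\item\label{I2} $g(X\cap\partial U)\subset B$, and
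\item\label{I3} each extreme point of $g(U)$ lies in $B\cup f(\partial V)$.
\end{enumerate}
Property \ref{I1} is what allows us to treat $U$ in its turn. All three properties depend only on $g|_{\partial U}$, which is not changed by later steps.

For $U=V$ the claim is clear, since $c\in\Delta(f,V)$ and $X\cap\partial V=\emptyset$. Suppose that it holds for $U$, that $U$ has just been treated, and that $U'$ is a child of $U$. We have $X\cap\partial U'\subset(X\cap\partial U)\cup E$, so \ref{I2} for $U'$ follows from \ref{I2} for $U$ and \ref{B4}. The midpoint of the common edge of $U'$ and $W$ belongs to $E$, so it is mapped into $B$. Together with \ref{B2}, this gives \ref{I1} for $U'$. Finally, the midpoints of the edges of $U$ lie in $(X\cap\partial U)\cup\partial V$, so their images lie in $B\cup f(\partial V)$. Hence \ref{I3} for $U'$ follows from \ref{I3} for $U$ and \ref{B3}. The claim is proved.

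Let $g$ be the final map. It satisfies \ref{B1} on all $w$-triangles in $V$ of level at most $N$. Let $U\subset V$ be a $v$-triangle of level $N$, and use \ref{I1} to choose a point $u\in\Delta(g,U)\cap B$. Note that $B\subset B(u,2\varepsilon)$. Since $g$ is injective and agrees with $f$ on $\partial V$, property \ref{I3} shows that
\begin{equation}\label{eq:extreme}
\text{each extreme point of $g(U)$ lies in $B(u,2\varepsilon)\cup f(U\cap\partial V)$.}
\end{equation}

\textbf{Case 1:} $U\cap\partial V=\emptyset$. Then \eqref{eq:extreme} gives $g(U)\subset B(u,2\varepsilon)\subset B(u,3r/4)$.

\textbf{Case 2:} $U\cap\partial V\neq\emptyset$. By \eqref{eq:edge}, the midpoint $x$ of some edge of $U$ lies on $\partial V$. The point $v=f(x)=g(x)$ belongs to $\Delta(g,U)$, and hence so does $c'=(u+v)/2$. We have $|u-v|\leq|u-c|+|c-v|<\varepsilon+r$. By \eqref{eq:extreme} and \eqref{eq:N}, each extreme point of $g(U)$ lies in $B(u,2\varepsilon)\cup B(v,\varepsilon)$, so its distance to $c'$ is less than
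\[
\frac{r+\varepsilon}{2}+2\varepsilon=\frac{3r}{4}.
\]
Therefore $g(U)\subset B(c',3r/4)$.

In both cases $g$ is $(3r/4)$-admissible on $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}\label{sec:finish}
Let $n_0=0$ and let $f_0$ be the identity, which is $1$-admissible on $T$. Suppose that $f_k$ is $(3/4)^k$-admissible on every $v$-triangle of level $n_k$. We modify $f_k$ in the interior of each of these finitely many triangles by Proposition \ref{prop:shrink}, with a common value $N=n_{k+1}>n_k$. This yields a homeomorphism $f_{k+1}$ that is $(3/4)^{k+1}$-admissible on every $v$-triangle of level $n_{k+1}$.

For $l\geq k$, the maps $f_l$ and $f_k$ agree outside the interiors of the $v$-triangles $V$ of level $n_k$, and $f_l(V)=f_k(V)$ for each such $V$. Hence
\[
\sup_{\C}|f_l-f_k|\leq2\,(3/4)^k\quad\text{and}\quad\sup_{\C}|f_l^{-1}-f_k^{-1}|\leq2^{-n_k}.
\]
Thus $f_k$ and $f_k^{-1}$ converge uniformly to continuous maps, which are inverse to each other. So $F=\lim_{k\to\infty}f_k$ is a homeomorphism of $\C$.

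The map $F$ is the identity outside $T$, and it agrees with $f_k$ on the $w$-triangles of level at most $n_k$. Hence it satisfies \ref{B1} on every $w$-triangle $W$. It follows that $F$ is conformal on $\C\setminus K$ and that
\[
m_2(F(K))=m_2(T)-\sum_Wm_2(F(W))\geq\frac{m_2(T)}{2}>0.
\]
Since $m_2(K)=0$, the map $F$ is not the identity, and it satisfies the Cauchy--Riemann equations a.e. If $F$ were in $W^{1,1}_{\loc}(\C)$, then it would be entire by Weyl's lemma. Being the identity outside $T$, it would then be the identity everywhere, a contradiction. This proves Theorem \ref{thm:precise}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}
The function $F(z)-z$ is continuous and vanishes outside $T$, and $\int_{T\setminus K}|F'|^2\,dm_2\leq m_2(T)$. So for $1\leq p\leq2$ its real and imaginary parts lie in $W^{1,p}(\C\setminus K)$, while at least one of them is not in $W^{1,p}(\C)$. This recovers the other result of \cite{Nt} on $K$, namely that it is non-removable for continuous $W^{1,p}$ functions when $1\leq p\leq2$.
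\end{remark}

\subsection{Homeomorphic gaskets}
Here we need one more classical fact, the quasisymmetry of quasiconformal maps \cite[Chapter 3]{AIM}. For each $M\geq1$ there is a function $\eta_M\colon[0,\infty)\to[0,\infty)$ such that every $M$-quasiconformal homeomorphism $H$ of $\C$ satisfies
\begin{equation}\label{eq:qs}
\frac{|H(x)-H(y)|}{|H(z)-H(y)|}\leq\eta_M\left(\frac{|x-y|}{|z-y|}\right)\quad\text{for all distinct }x,y,z\in\C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
Since $K$ is symmetric under a reflection, we may assume that $h$ preserves orientation. Call a map $g$ \textit{$h$-conformal} on an open set $\Omega$ if $g\circ h^{-1}$ is conformal on $h(\Omega)$.

By the Riemann--Carath\'eodory theorem, for each $w$-triangle $W$ there is a homeomorphism $\sigma_W\colon\br W\to\br W$ that fixes the vertices and is $h$-conformal on $W$. In Step 2 of the proof of Lemma \ref{lem:block} we now let $g=\phi_t\circ\sigma_W$ on $\br W$. This map sends $W$ and each of its edges and vertices to the same sets as $\phi_t$ does, and it inherits \eqref{eq:concentration}. Hence Lemma \ref{lem:block} and Proposition \ref{prop:shrink} hold with ``$h$-conformal'' in place of ``conformal''.

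Every sufficiently small $t$ works in Lemma \ref{lem:block}, so we can impose one more condition. Enumerate the $w$-triangles as $W_1,W_2,\dots$. On $\partial W_j$ fix a vertex $x$ and two distinct points $y,z$ that are not vertices. By \eqref{eq:concentration}, both $g(y)$ and $g(z)$ tend to $a$ as $t\to0$, while $g(x)\neq a$ does not depend on $t$. So, when defining $g$ on $\br W_j$, we may take $t$ so small that
\begin{equation}\label{eq:notqs}
\frac{|g(x)-g(y)|}{|g(z)-g(y)|}>\eta_j\left(\frac{|h(x)-h(y)|}{|h(z)-h(y)|}\right).
\end{equation}

It remains to choose the initial map. Let $\psi$ be a conformal map from the exterior of $h(T)$ onto the exterior of the unit disk with $\psi(\infty)=\infty$, extended to the boundary. Set $f_0=\psi\circ h$ outside $\inter T$, and extend $f_0$ radially so that it maps $T$ onto the closed unit disk. All points of the unit circle are extreme, so $f_0$ is $3$-admissible on $T$.

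The iteration of Section \ref{sec:finish}, with $3(3/4)^k$ in place of $(3/4)^k$, now gives a homeomorphism $F$ of $\C$ that is $h$-conformal on $\C\setminus K$ and satisfies \eqref{eq:notqs} for every $j$. Then $H=F\circ h^{-1}$ is conformal on $\C\setminus h(K)$ and violates \eqref{eq:qs} for $M=1,2,\dots$. Hence $H$ is not quasiconformal.
\end{proof}

\end{document}
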